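\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{xcolor}
\usepackage[centertableaux]{ytableau}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\yts}{\ytableaushort}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\title{A Kronecker rule for one near-hook shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positive combinatorial rules for the Kronecker coefficient $g_{\lambda\mu\nu}$, with $\lambda$ and $\nu$ unrestricted, are known when $\mu$ is a hook and when $\mu$ has two rows. We give such a rule when $\mu$ is a near-hook $(a,2,1^c)$, for all $a\ge 2$ and $c\ge 0$. The rule counts skew tableaux with one marked box, subject to conditions that can be read off from a bumping algorithm.
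\end{abstract}
\maketitle

\section{Introduction}

For partitions $\lambda$, $\mu$, $\nu$ of $n$, the \emph{Kronecker coefficient} $g_{\lambda\mu\nu}$ is the number of times the irreducible $S_n$-module $V_\nu$ occurs in $V_\lambda\otimes V_\mu$. No positive combinatorial rule for these numbers is known in general. It is not even known whether they lie in the class $\#\mathsf P$, that is, whether they count objects that can be recognized in polynomial time.

Two main families of shapes $\mu$ have been settled with no restriction on $\lambda$ and $\nu$. For hooks, the first rule is due to Blasiak \cite{Blasiak}. It was simplified by Liu \cite{Liu} (see also \cite{Blasiak-Liu}), and Hayashi \cite{Hayashi} gave another rule in terms of pictures. For two-row shapes, Lauda and Panova \cite{Lauda-Panova} recently found a rule based on rigged configurations; the earlier rule of Ballantine and Orellana \cite{Ballantine-Orellana} requires one of the other partitions to have a long first row or column. For the shapes $(a,b,1^c)$ lying between these families, Campbell \cite{Campbell} writes $g_{\lambda\mu\nu}$ as a difference of two positive sums of hook coefficients, and he cancels the negative terms in some cases where the other two partitions are also special.

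Here we treat the \emph{near-hooks} $\mu=(a,2,1^c)$, the shapes with exactly one box outside the first row and column, again with $\lambda$ and $\nu$ arbitrary. Combined with the hook rule, this gives a positive rule whenever $\mu$ has at most one such box. To our knowledge, the case in which $a$ and $c$ are both unbounded was open. We do not obtain a rule for $(a,b,1^c)$ with $b\ge3$; see Remark~\ref{rmk-open}.

As in \cite{Blasiak,Liu}, we first count a sum of Kronecker coefficients and then separate its terms by a toggle. Our toggle is based on bumping, and for tableaux with no marked box it is essentially Hayashi's. The new steps are to extend the toggle to tableaux with a marked box, and then to find two disjoint sets of hook tableaux among the marked tableaux that it selects. The tableaux left over give the rule.

Section 2 reviews barred tableaux and insertion. Section 3 introduces marked tableaux and contains the toggle (Lemma~\ref{lemma-toggle}) and the main lemma (Lemma~\ref{lemma-main}). In Section 4 we deduce the near-hook rule, Theorem~\ref{thm-main}.

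\section{Preliminaries}

This section fixes notation and records the properties of insertion that we need.

\subsection{Young diagrams}
We identify a partition with its Young diagram, drawn in English notation, and write $\sigma'$ for the conjugate of $\sigma$. The box in row $i$ and column $j$ is $(i,j)$. Let $\epsilon_i$ be the $i$th unit vector. Row $i$ is \emph{removable} for a partition $\sigma$ if $\sigma-\epsilon_i$ is a partition, and \emph{addable} if $\sigma+\epsilon_i$ is a partition. If the removable rows are $i_1<\dots<i_m$, then the addable rows are $1,i_1+1,\dots,i_m+1$.

Throughout the paper, $\lambda$ and $\nu$ are fixed partitions of $n$, and $r$ is the number of rows of $\nu$. \emph{We assume that $r\ge2$.} Nothing is lost by this, since $g_{\lambda\mu(n)}$ is $1$ if $\lambda=\mu$ and $0$ otherwise.

\subsection{Barred tableaux}
A \emph{barred tableau} of shape $\nu/\sigma$ is a filling of $\nu/\sigma$ by positive integers, called letters, that increases strictly along rows and weakly down columns. These are the conditions imposed on barred letters in \cite{Blasiak,Liu}; we do not draw the bars. The \emph{reading word} $w(T)$ lists the rows of $T$ from bottom to top, each from left to right.

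A word $w_1\dotsm w_d$ is a \emph{$\beta$-ballot sequence} if $\beta+\epsilon_{w_1}+\dots+\epsilon_{w_k}$ is a partition for $0\le k\le d$. For partitions $\sigma\subseteq\nu$ and $\beta$ of equal size, let $\T(\sigma,\beta)$ be the set of barred tableaux $T$ of shape $\nu/\sigma$ and content $\lambda-\beta$ for which $w(T)$ is a $\beta$-ballot sequence. We put $\T(\sigma,\beta)=\varnothing$ if $\sigma\not\subseteq\nu$. The transpose of $T$ is semistandard, and $w(T)$ is the reverse of its column word. The Littlewood--Richardson rule \cite[\S2.3, \S5.2]{Fulton} therefore gives
\begin{equation}\label{eq-LR}
|\T(\sigma,\beta)|=\langle s_\lambda,\ s_\beta\, s_{\nu'/\sigma'}\rangle ,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the Hall inner product.

Let $T$ be a barred tableau and $1\le i\le r$. A \emph{chain from row $i$} is a sequence $y_i\le y_{i+1}\le\dots\le y_r$ in which each $y_k$ is an entry of row $k$. The \emph{threshold} $t_i=t_i(T)$ is the least possible value of $y_r$, or $\infty$ if there is no such chain. We also put $t_{r+1}=1$. A finite threshold can be found greedily, by starting at the first entry of row $i$ and always choosing the smallest available entry of the next row.

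\subsection{Insertion}
We use a form of Schensted insertion in which a skew tableau grows along its inner boundary (compare \cite{Sagan-Stanley}).

Let $T$ be a barred tableau of shape $\nu/\sigma$, and let $x$ be a letter. Put $x_r=x$ and visit the rows $k=r,r-1,\dots$ in turn. If row $k$ has an entry that is at most $x_k$, let $x_{k-1}$ be the largest such entry, replace it by $x_k$, and continue. At the first row $i$ with no entry at most $x_i$, stop, and say that $x$ \emph{lands in row $i$}. (If there is no such row, then $x$ does not land.) If $i$ is removable for $\sigma$, write $x_i$ in the box $(i,\sigma_i)$ and call the result $T\leftarrow x$. See Figure~\ref{fig-insertion}.

\begin{figure}[ht]
\[
\yts{\none\none\none45,\none{*(yellow)1}34,1{*(yellow)2}4}
\qquad\longrightarrow\qquad
\yts{\none\none{*(yellow)1}45,\none{*(yellow)2}34,1{*(yellow)3}4}
\]
\caption{\label{fig-insertion}A barred tableau $T$ with thresholds $(t_1,t_2,t_3)=(4,1,1)$, and the tableau $T\leftarrow 3$. The letter $3$ lands in row $1$.}
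\end{figure}

\begin{lemma}\label{lemma-insertion}
Let $T$ be a barred tableau of shape $\nu/\sigma$.
\begin{enumerate}[(a)]
\item We have $t_1\ge t_2\ge\dots\ge t_{r+1}$, and $t_i=t_{i+1}$ if $i<r$ is not removable for $\sigma$.
\item A letter $x$ lands in row $i$ if and only if $t_{i+1}\le x<t_i$.
\item Fix a removable row $i$ of $\sigma$. Then $(T,x)\mapsto T^+=T\leftarrow x$ is a bijection from the pairs in which $x$ lands in row $i$ to the barred tableaux $T^+$ of shape $\nu/(\sigma-\epsilon_i)$ with $t_i(T^+)<\infty$. Under this bijection, $x=t_i(T^+)$.
\item In the setting of (c), $w(T^+)$ is a $\beta$-ballot sequence if and only if $x\,w(T)$ is. If $i\ge2$, then also $t_{i-1}(T^+)\le t_{i-1}(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A chain from row $i$ restricts to a chain from row $i+1$. Suppose $\sigma_i=\sigma_{i+1}$. Any chain from row $i+1$ may be taken to begin with the first entry of that row, and it can then be extended by the entry directly above.

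(b) The letters $x_{r-1},x_{r-2},\dots$ are chosen as large as possible. Hence the algorithm gets past row $k$ exactly when some chain from row $k$ ends in a letter at most $x$.

(c) The rows of $T^+$ are strictly increasing by construction. For $k\ge i$, let $(k,c_k)$ be the box that receives $x_k$. If $k<r$, then the box above $(k+1,c_{k+1})$ either lies in $\sigma$ or holds an entry of $T$ that is at most $x_k$. It follows that $c_k\ge c_{k+1}$. Thus in $T^+$ any entry directly below $(k,c_k)$ is at least $x_{k+1}\ge x_k$. Any entry directly above $(k,c_k)$ is at most $x_{k-1}\le x_k$, and there is none when $k=i$. So $T^+$ is a barred tableau. Its greedy chain from row $i$ is $x_i,\dots,x_r$, so $t_i(T^+)=x$ and $T^+$ determines $(T,x)$.

Conversely, given $T^+$, let $x_i,\dots,x_r$ be its greedy chain from row $i$, with $x_k$ in column $c_k$. Delete $x_i$ from row $i$, and replace $x_k$ by $x_{k-1}$ in row $k$ for each $k>i$. The rows remain strictly increasing. For $k>i$, the box below $(k-1,c_{k-1})$ either lies outside $\nu$ or holds an entry of $T^+$ that is at least $x_{k-1}$, so $c_k\le c_{k-1}$. In the new filling, any entry directly above $(k,c_k)$ is therefore at most $x_{k-1}$, and any entry directly below it is at least $x_k$. Hence we obtain a barred tableau $T$, and inserting $x_r$ into $T$ undoes these steps.

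(d) Suppose a step of the algorithm changes the row $R$ into $R^+$. The reverses of the words $x_kR$ and $R^+x_{k-1}$ are Knuth equivalent, since both correspond to the tableau with first column $R$ and second column $x_k$ \cite[\S A.2]{Fulton}. These steps transform $x\,w(T)$ into $w(T^+)$. Knuth equivalence preserves reverse lattice words \cite[\S5.2]{Fulton}, so the first claim follows by prefixing both words with $1^{\beta_1}2^{\beta_2}\dotsm$.

For the second claim, let $y_{i-1}\le y_i\le\dots\le y_r$ be a chain in $T$. Then $y_i>x_i$. If $y_k>x_k$ and $k<r$, then $y_{k+1}>x_k$. As $x_k$ is the largest entry of row $k+1$ that is at most $x_{k+1}$, this forces $y_{k+1}>x_{k+1}$. So the chain avoids all the changed boxes, and it is also a chain in $T^+$.
\end{proof}

\section{Marked tableaux}

In this section, we define the objects counted by our rule and prove two lemmas about their enumeration.

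\subsection{Cores}
Each of our tableaux consists of a barred tableau together with an inner part of one of two kinds.

\begin{defn}
A \emph{core} $S$ has a \emph{shape} $\sh(S)$, a \emph{content} $\ct(S)$, and a \emph{label} $\chi_S(i)$ for each removable row $i$ of $\sh(S)$.
\begin{itemize}
\item A \emph{plain core} is a partition $\alpha$. Its shape and content are both $\alpha$, and $\chi_S(i)=i$.
\item A \emph{marked core} is a triple $(\alpha,p,q)$, where $p$ and $q$ are addable rows of the partition $\alpha$. Its shape is $\alpha+\epsilon_p$ and its content is $\alpha+\epsilon_q$. To find $\chi_S(i)$, put $k=i$ if $i\ne p$ and $k=p-1$ if $i=p$. Then
\[
\chi_S(i)=\begin{cases}k+1&\text{if $k\ge1$, $q=k+1$, and $\alpha_k=\alpha_{k+1}+1$,}\\ k&\text{otherwise.}\end{cases}
\]
\end{itemize}
\end{defn}

We draw a marked core as the diagram of $\alpha$ with an extra box in row $p$ that holds the letter $q$. Labels weakly increase with $i$, and a label is $0$ only when the core is marked and $i=p=1$. The next lemma describes how a core grows; its proof uses local rules in the spirit of Fomin \cite{Fomin}.

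\begin{lemma}\label{lemma-core}
To each core $S$ and each addable row $x$ of $\ct(S)$ one can assign an addable row $\psi=\psi_S(x)$ of $\sh(S)$ and a core $S\oplus x$, of the same kind as $S$, with shape $\sh(S)+\epsilon_\psi$ and content $\ct(S)+\epsilon_x$, so that the following hold.
\begin{enumerate}[(a)]
\item The map $(S,x)\mapsto(S\oplus x,\psi_S(x))$ is a bijection onto the set of pairs $(S^+,i)$ such that $i$ is removable for $\sh(S^+)$ and $\chi_{S^+}(i)>0$. Under this bijection, $x=\chi_{S^+}(i)$.
\item If $i$ is removable for $\sh(S)$, then $\psi_S(x)\le i$ if and only if $x\le\chi_S(i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a plain core $\alpha$, take $\psi=x$ and $\alpha\oplus x=\alpha+\epsilon_x$. For $S=(\alpha,p,q)$, define
\[
(h,q^+)=\begin{cases}(q,\,q+1)&\text{if $x=q+1$ and $\alpha_q=\alpha_{q+1}$,}\\ (x,\,q)&\text{otherwise,}\end{cases}
\]
and then
\[
(\psi,p^+)=\begin{cases}(p+1,\,p+1)&\text{if $h=p$,}\\ (h,\,p)&\text{otherwise.}\end{cases}
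\]
In each case $h$ is addable for $\alpha$. Put $\alpha^+=\alpha+\epsilon_h$. Then $\alpha^++\epsilon_{p^+}=\sh(S)+\epsilon_\psi$ and $\alpha^++\epsilon_{q^+}=\ct(S)+\epsilon_x$ are partitions, so $S\oplus x=(\alpha^+,p^+,q^+)$ is a marked core.

(a) In computing the label of row $\psi$ of $S\oplus x$, we find $k=h$. If $x=h+1$, then $q^+=h+1$ and $\alpha^+_h=\alpha^+_{h+1}+1$, so the label is $h+1$. If $x=h$, these two equalities cannot both hold, since together they would say that $q$ is not addable for $\alpha$. So the label is $x$ in both cases.

For the inverse, let $S^+=(\alpha^+,p^+,q^+)$, and suppose $x=\chi_{S^+}(i)>0$. The number $k$ in the definition of this label is a removable row of $\alpha^+$. Put $\alpha=\alpha^+-\epsilon_k$. Let $p=k$ if $i=p^+$, and $p=p^+$ otherwise. Let $q=k$ if $x=k+1$, and $q=q^+$ otherwise. Then $\alpha+\epsilon_p=\sh(S^+)-\epsilon_i$ is a partition. So is $\alpha+\epsilon_q$: this could fail only if $q=q^+=k+1$ and $\alpha^+_k=\alpha^+_{k+1}+1$, but in that case $x=k+1$ and $q=k$. Applying the construction to $(\alpha,p,q)$ and $x$ gives $h=k$ and returns $(S^+,i)$. These formulas also recover $(S,x)$ from its image.

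(b) Let $k$ be as in the definition of $\chi_S(i)$, so that $k$ is $0$ or a removable row of $\alpha$. The definitions show directly that $\psi\le i$ if and only if $h\le k$. We must compare this with $x\le\chi_S(i)$. There is nothing to prove if $x=h$ and $\chi_S(i)=k$. If $x=h+1$, then $h=q$ is not removable for $\alpha$, so $k\ne h$. Both inequalities then hold if $k>h$, and both fail if $k<h$. Finally, if $x=h$ and $\chi_S(i)=k+1$, then $k+1=q$ is not addable for $\ct(S)$. Hence $x\ne k+1$, and the inequalities again agree.
\end{proof}

\subsection{Balanced tableaux}
We now put the two parts together.

\begin{defn}
A \emph{plain} (resp.\ \emph{marked}) \emph{tableau} is a pair $(S,T)$, where $S$ is a plain (resp.\ marked) core and $T\in\T(\sh(S),\ct(S))$. Its \emph{total color} is the number of boxes of $T$. It is \emph{balanced} if some removable row $i$ of $\sh(S)$ satisfies
\[
t_{i+1}(T)\le\chi_S(i)<t_i(T),
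\]
that is, if the letter $\chi_S(i)$ lands in row $i$. Such a row is called a \emph{pivot}.
\end{defn}

The next lemma plays the role of toggling the southwest corner in \cite{Liu}. For plain tableaux it is a reformulation of the bijection in \cite{Hayashi}, from which we also borrow the word ``balanced.''

\begin{lemma}\label{lemma-toggle}
A balanced tableau has exactly one pivot. For each $d\ge0$, the unbalanced tableaux of total color $d$ are in bijection with the balanced tableaux of the same kind and total color $d-1$.
\end{lemma}
\begin{proof}
Given $(S,T)$, let $i_1<\dots<i_m$ be the removable rows of $\sh(S)$, and put $i_0=0$. Let $c_k=\chi_S(i_k)$ for $1\le k\le m$, with $c_0=0$ and $c_{m+1}=\infty$. Let $u_k=t_{i_k+1}$ for $0\le k\le m$. The $c_k$ weakly increase and the $u_k$ weakly decrease, and $t_{i_k}=u_{k-1}$ by Lemma~\ref{lemma-insertion}(a). Consider the conditions
\[
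\mathrm{(B}_k)\quad u_k\le c_k<u_{k-1}\quad(1\le k\le m),\qquad\qquad
\mathrm{(U}_k)\quad c_k<u_k\le c_{k+1}\quad(0\le k\le m).
\]
Each of $(\mathrm B_k)$ and $(\mathrm U_k)$ implies that $k$ is the least index with $u_k\le c_{k+1}$, and for this least index exactly one of the two holds. So exactly one condition in the whole list holds. Since $(\mathrm B_k)$ says that $i_k$ is a pivot, the first claim follows.

Suppose $(S,T)$ is unbalanced, so that some $(\mathrm U_k)$ holds. Put $i=i_k+1$ and $x=u_k=t_i(T)$. We check that $i\le r$ and $x<\infty$. This is clear if $k<m$. If $k=m$ and $i_m<r$, then the first column of $T$ is a chain from row $i$. The case $k=m$ and $i_m=r$ cannot occur, since then $u_m=1\le c_m$ because $r\ge2$.

By Lemma~\ref{lemma-insertion}(c), there is a unique barred tableau $T^-$ of shape $\nu/(\sh(S)+\epsilon_i)$ with $T=T^-\leftarrow x$. By part (d) of that lemma, $x$ is addable for $\ct(S)$, and $w(T^-)$ is a $(\ct(S)+\epsilon_x)$-ballot sequence. By Lemma~\ref{lemma-core}(b), the inequalities $(\mathrm U_k)$ say exactly that $\psi_S(x)=i$. Hence $(S\oplus x,T^-)$ is a tableau of the same kind, and by Lemma~\ref{lemma-core}(a) it is balanced with pivot $i$.

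Conversely, let $(S^+,T^-)$ be balanced with pivot $i$, and let $x=\chi_{S^+}(i)$, which is positive. By Lemma~\ref{lemma-core}(a), there is a unique $S$ with $S\oplus x=S^+$ and $\psi_S(x)=i$. Then $(S,T^-\leftarrow x)$ is a tableau whose $i$th threshold is $x$. By Lemma~\ref{lemma-core}(b), it satisfies $(\mathrm U_k)$ for the index $k$ with $i=i_k+1$. The two constructions are inverse to each other.
\end{proof}

\subsection{Reducible tableaux}
We next single out the balanced marked tableaux that come from balanced plain tableaux. We write a marked tableau as $(\alpha,p,q,T)$.

Let $(\beta,T)$ be a balanced plain tableau with pivot $j$. Its \emph{preferred row} is the first removable row of $\beta$ if $1<j<r$, and the last removable row of $\beta$ if $j=1$ or $j=r$.

\begin{defn}
A balanced marked tableau $(\alpha,p,q,T)$ is \emph{reducible} if it satisfies one of the following conditions, and \emph{irreducible} otherwise.
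\begin{enumerate}[(R1)]
\item We have $p=q$, and $(\alpha+\epsilon_p,T)$ is a balanced plain tableau with preferred row $p$.
\item We have $q<p$, the letter $q$ lands in row $p$ of $T$, and either $\alpha$ has only one row or $t_{p-1}(T\leftarrow q)\ge p$.
\item Writing $q$ in the box $(p,\alpha_p+1)$ extends $T$ to a filling $T^+$ such that $(\alpha,T^+)$ is a balanced plain tableau with pivot $r$, and this box is the highest one that holds the smallest letter of $T^+$.
\end{enumerate}
\end{defn}

Let $b_d$ be the number of balanced plain tableaux of total color $d$.

\begin{lemma}\label{lemma-main}
For $1\le d\le n-3$, the number of reducible balanced marked tableaux of total color $d$ is $b_d+b_{d+1}$.
\end{lemma}
\begin{proof}
Divide the balanced plain tableaux of total color $d$ into the set $\mathcal A$ of those whose core has at least two rows and the set $\mathcal A'$ of those whose core is $(n-d)$. Divide the balanced plain tableaux of total color $d+1$ into the set $\mathcal B$ of those with pivot less than $r$ and the set $\mathcal B'$ of those with pivot $r$. We show that the balanced marked tableaux of total color $d$ that satisfy (R1), (R2), and (R3) are in bijection with $\mathcal A$, $\mathcal B\sqcup\mathcal A'$, and $\mathcal B'$, respectively. We then show that the three conditions are mutually exclusive. Below, $\chi$ denotes the labels of the marked core under discussion.

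\smallskip
\emph{Condition} (R1). Let $(\beta,T)\in\mathcal A\sqcup\mathcal A'$ have pivot $j$ and preferred row $p$, and put $X=(\beta-\epsilon_p,p,p,T)$. It suffices to show that $X$ is balanced if and only if $(\beta,T)\in\mathcal A$. If $\beta$ has one row, then the only label is $\chi(1)=0$, so $X$ is unbalanced. If $\beta$ has at least two rows, we check that $j$ is a pivot of $X$.
\begin{itemize}
\item If $j=r$, then $p=r$ and $\chi(r)\in\{r-1,r\}$. Thus $t_{r+1}=1\le\chi(r)\le r<t_r$.
\item If $j=1$, then $p\ge2$ and $\beta_1>\beta_2$. Thus $\chi(1)=1$.
\item If $1<j<r$, then $p\le j$. For $p<j$ we have $\chi(j)=j$ at once. For $p=j$ we have $\beta_{j-1}=\beta_j$, since $j$ is the first removable row, and so again $\chi(j)=j$.
\end{itemize}

\smallskip
\emph{Condition} (R2). We first show that every marked tableau $X=(\alpha,p,q,T)$ satisfying (R2) is balanced. Put $T^+=T\leftarrow q$. As $q\ne p$, we have $\chi(p)=p-1$, and $\chi(p-1)=p-1$ if row $p-1$ is removable for $\alpha+\epsilon_p$. As $q$ lands in row $p$, we have $t_{p+1}(T)\le q\le p-1$. So $p$ is a pivot whenever $t_p(T)>p-1$. This is always the case if $\alpha$ has one row, for then $p=2$ and $t_2(T)>q=1$. If instead $t_p(T)\le p-1$, then (R2) and Lemma~\ref{lemma-insertion}(d) give
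\[
t_p(T)\le p-1<t_{p-1}(T^+)\le t_{p-1}(T).
\]
By Lemma~\ref{lemma-insertion}(a), row $p-1$ is then removable for $\alpha+\epsilon_p$, and it is a pivot.

By Lemma~\ref{lemma-insertion}(c) and (d), the map $X\mapsto(\alpha,T^+,p)$ is a bijection from the marked tableaux satisfying (R2) to the triples with the following properties:
\begin{itemize}
\item $(\alpha,T^+)$ is a plain tableau of total color $d+1$;
\item $p\le r$ is addable for $\alpha$, and $t_p(T^+)\le p-1$; and
\item either $\alpha$ has one row or $t_{p-1}(T^+)\ge p$.
\end{itemize}
The triples with $t_{p-1}(T^+)\ge p$ are those in which $(\alpha,T^+)$ is balanced with pivot $p-1<r$, so they correspond to $\mathcal B$. The remaining triples are those with $\alpha=(n-d-1)$, $p=2$, and $t_1(T^+)=1$. Every element of $\mathcal A'$ has pivot $1$, so by Lemma~\ref{lemma-insertion}(c) and (d), inserting the letter $1$ is a bijection from $\mathcal A'$ to these remaining triples.

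\smallskip
\emph{Condition} (R3). Let $(\alpha,T^+)\in\mathcal B'$, so that $\alpha$ has $r$ rows and $t_r(T^+)>r$. Let $q$ be the smallest letter of $T^+$, let $p$ be the highest row containing it, and let $T$ be obtained by deleting this occurrence. It suffices to show that $X=(\alpha,p,q,T)$ is a balanced marked tableau.

The deleted box has no box of $T^+$ to its left or above it, so it is $(p,\alpha_p+1)$ and $p$ is addable for $\alpha$. Since $q-1$ does not occur in $T^+$, moving an occurrence of $q$ to the front of $w(T^+)$ leaves an $\alpha$-ballot sequence. Hence $q$ is addable for $\alpha$, and $T\in\T(\alpha+\epsilon_p,\alpha+\epsilon_q)$.

Row $r$ is removable for $\alpha+\epsilon_p$, and we have $\chi(r)\ge r-1\ge1$ and $t_r(T)\ge t_r(T^+)>r$. So $r$ is a pivot of $X$ if $\chi(r)\le r$. Otherwise $\chi(r)=q=r+1$, and rows $r$ and $r+1$ of $\alpha+\epsilon_q$ have equal length. In this case $T$ has no letter at most $r$, so the ballot condition shows that it has no letter $r+1$ either. Thus $t_r(T)>r+1$, and $r$ is again a pivot.

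\smallskip
\emph{Exclusivity.} Conditions (R1) and (R2) are incompatible because one has $q=p$ and the other has $q<p$. Suppose $(\alpha,p,q,T)$ satisfies (R3). Then $\alpha$ has $r$ rows and no letter in the last row of $T^+$ is at most $r$. Therefore
\begin{equation}\label{eq-R3}
t_r(T)>r,\qquad\text{and}\qquad q>r\ \text{ if }p=r.
\end{equation}
If (R1) also held, then $(\alpha+\epsilon_p,T)$ would have pivot $r$, and hence preferred row $r$. This gives $p=q=r$, contrary to \eqref{eq-R3}. If (R2) also held, then either $q<p=r$, or $p<r$ and $t_r(T)\le t_{p+1}(T)\le q<r$. Both possibilities contradict \eqref{eq-R3}.
\end{proof}

\section{Kronecker coefficients}

It remains to identify the numbers of balanced tableaux. Write
\[
\mu(d)=(n-d,1^d)\quad(0\le d\le n-1),\qquad
\eta(d)=(n-d-1,2,1^{d-1})\quad(1\le d\le n-3).
\]
The $\mu(d)$ are the hooks of size $n$, and the $\eta(d)$ are the near-hooks. Part (a) of the following proposition is a form of the known hook rule \cite{Blasiak,Hayashi,Liu}; the same proof gives part (b).

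\begin{prop}\label{prop-sum}
Let $\lambda$ and $\nu$ be partitions of $n$ with $\nu\ne(n)$.
\begin{enumerate}[(a)]
\item For $0\le d\le n-1$, the number of balanced plain tableaux of total color $d$ is $g_{\lambda\mu(d)\nu}$.
\item For $1\le d\le n-3$, the number of balanced marked tableaux of total color $d$ is
\[
g_{\lambda\eta(d)\nu}+g_{\lambda\mu(d)\nu}+g_{\lambda\mu(d+1)\nu}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Let $*$ be the internal product of symmetric functions, and put $G(f)=\langle s_\lambda,f*s_\nu\rangle$. Then $G$ is linear and $G(s_\mu)=g_{\lambda\mu\nu}$. Littlewood's identity \cite{Littlewood} states that if $f$ and $f'$ are homogeneous of degrees $n-d$ and $d$, then
\[
(ff')*s_\nu=\sum_{\sigma\vdash n-d}(f*s_\sigma)(f'*s_{\nu/\sigma}).
\]
Take $f'=e_d$. Since $e_d*s_{\nu/\sigma}=s_{\nu'/\sigma'}$, equation \eqref{eq-LR} gives
\[
G(fe_d)=\sum_{\sigma,\beta\,\vdash\, n-d}\langle s_\beta,f*s_\sigma\rangle\,|\T(\sigma,\beta)|.
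\]
If $f=h_{n-d}$, then $f*s_\sigma=s_\sigma$. If $f=h_{n-d-1}h_1$, then Littlewood's identity gives $f*s_\sigma=\sum_\alpha s_\alpha s_1$, summed over the partitions $\alpha$ obtained by removing a box from $\sigma$. Thus $\langle s_\beta,f*s_\sigma\rangle$ is the number of plain cores, or of marked cores, respectively, with shape $\sigma$ and content $\beta$. So there are $G(h_{n-d}e_d)$ plain tableaux and $G(h_1h_{n-d-1}e_d)$ marked tableaux of total color $d$.

Let $b^*_d$ be the number of balanced marked tableaux of total color $d$. By Lemma~\ref{lemma-toggle},
\[
b_d+b_{d-1}=G(h_{n-d}e_d),\qquad b^*_d+b^*_{d-1}=G(h_1h_{n-d-1}e_d),
\]
where $b_{-1}=b^*_{-1}=0$. The Pieri rule gives $h_{m-d}e_d=s_{(m-d,1^d)}+s_{(m-d+1,1^{d-1})}$ for $0\le d<m$, with the second term omitted when $d=0$. Taking $m=n$ and $m=n-1$ and using induction on $d$, we find
\[
b_d=G(s_{\mu(d)}),\qquad b_d^*=G(s_1s_{(n-d-1,1^d)}).
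\]
The first equality is (a). The second gives (b), because $s_1s_{(n-d-1,1^d)}=s_{\eta(d)}+s_{\mu(d)}+s_{\mu(d+1)}$ for $1\le d\le n-3$.
\end{proof}

We can now state the rule.

\begin{thm}\label{thm-main}
Let $\lambda$ and $\nu$ be partitions of $n$ with $\nu\ne(n)$, and let $\eta(d)=(n-d-1,2,1^{d-1})$, where $1\le d\le n-3$. Then the Kronecker coefficient $g_{\lambda\eta(d)\nu}$ is the number of irreducible balanced marked tableaux of total color $d$.
\end{thm}
\begin{proof}
By Lemma~\ref{lemma-main} and Proposition~\ref{prop-sum}(a), the number of reducible balanced marked tableaux of total color $d$ is $g_{\lambda\mu(d)\nu}+g_{\lambda\mu(d+1)\nu}$. By Proposition~\ref{prop-sum}(b), exactly $g_{\lambda\eta(d)\nu}$ balanced marked tableaux remain.
\end{proof}

For example, let $\lambda=\nu=(3,2,1)$ and $d=2$, so that $\eta(d)=(3,2,1)$. There are $22$ marked tableaux of total color $2$, of which $13$ are balanced. Four of these satisfy (R1), three satisfy (R2), and one satisfies (R3). The other five appear in Figure~\ref{fig-example}, so $g_{\lambda\eta(2)\nu}=5$.

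\begin{figure}[ht]
\[
\yts{{*(lightgray)}{*(lightgray)}{*(yellow)2},{*(lightgray)}3,1}\qquad
\yts{{*(lightgray)}{*(lightgray)}{*(yellow)3},{*(lightgray)}2,1}\qquad
\yts{{*(lightgray)}{*(lightgray)}2,{*(lightgray)}{*(yellow)3},1}\qquad
\yts{{*(lightgray)}{*(lightgray)}3,{*(lightgray)}1,{*(yellow)2}}\qquad
\yts{{*(lightgray)}{*(yellow)1}1,{*(lightgray)}2,{*(lightgray)}}
\]
\caption{\label{fig-example}The irreducible balanced marked tableaux for $\lambda=\nu=(3,2,1)$ and $d=2$. The gray boxes form $\alpha$, the yellow box lies in row $p$ and holds $q$, and the white boxes form $T$.}
\end{figure}

\begin{cor}
Computing $g_{\lambda\mu\nu}$ is in $\#\mathsf P$ when $\mu$ has at most one box outside its first row and column and $\lambda$ and $\nu$ are arbitrary. Here the partitions are given as lists of parts, written in either unary or binary.
\end{cor}
\begin{proof}
The case $\nu=(n)$ is trivial. Otherwise, apply Proposition~\ref{prop-sum}(a) or Theorem~\ref{thm-main}. The total color $d$ is less than the number of parts of $\mu$, so a plain or marked tableau is specified by $\alpha$, the indices $p$ and $q$ if present, and $d$ letters arranged in $r$ rows. The tableau and ballot conditions can be checked directly from these data. Being balanced or reducible is decided by computing labels and greedy chains and performing at most one insertion. All of this takes polynomial time.
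\end{proof}

\begin{rmk}\label{rmk-open}
The natural next goal is a rule for all shapes $(a,b,1^c)$, which would contain both the hook rule and the two-row rule of \cite{Lauda-Panova}. Our argument does not reach $b\ge3$. It uses the fact that the product of a hook Schur function with $s_1$ has only one constituent that is not a hook, and this fails for the product with $h_{b-1}$. Moreover, the case $c=0$ of such a rule would imply the unimodality of the Gaussian coefficients \cite{Pak-Panova}, so we expect that treating all $b$ will require an ingredient beyond insertion.
\end{rmk}

\end{document}
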